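# The 1/L Correction to Finite Size Scaling in Voronoi Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first two terms of the $1/L$-expansion proposed by de Oliveira, Nóbrega and Stauffer for threshold estimators are proved for Poisson–Voronoi percolation, at every level $\tau$. For spanning on a cylinder, the whole $1/L$ term is a displacement of the boundaries by one length $\ell$, independent of $\tau$ and of the aspect ratio. For wrapping on a torus the term is absent, and at the critical level the estimator converges at least as fast as $L^{-11/4+\varepsilon}$.

## 1 Introduction

In reference [1], $p_L(\tau)$ is the occupation probability at which a spanning probability takes the value $\tau$. Monte Carlo data for the square lattice are fitted there to

$$p_L(\tau)=p_c+L^{-3/4}\big[A_0(\tau)+A_1(\tau)/L+\dots\big].\tag{1}$$

At the level $\tau^*$ where $A_0$ vanishes, the observed shift is $L^{-7/4}$. The wrapping estimator of [2] appears to converge as $L^{-11/4}$, a difference left unexplained in [1]. Heuristic accounts of such corrections include Ziff's extrapolation length [3], the analysis of Hovi and Aharony [4], and Nienhuis's irrelevant exponent $-2$ [5].

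The two numbers estimated in [1] have since been superseded. The threshold is known to many more digits [6], and the annulus probability has an exact formula [7], proved in [8]. To our knowledge, the form (1) has not been proved beyond its leading term for any planar model. On the triangular lattice, the leading term rests on the near-critical limit [9] and sharp arm asymptotics [10]. The published rates for Cardy's formula [11] are much slower than $1/L$.

Cardy's formula, near-critical universality and the $L^{3/4}$ pivotal amplitude were recently obtained for Voronoi percolation [12, 13, 14]. Reference [14] is the closest earlier work. It transports signed connection states across annuli, using annulus SLE. It shows that the transport is nearly of rank one, and that the effect of adding a fairly coloured point decays faster than $R^{-2}$ at distance $R$. We take this framework from [14]. To see a $1/L$ term one needs decay faster than $R^{-3}$, also off criticality, and the six-arm exponent $35/12<3$ stands in the way. Our main step shows that this exponent does not occur.

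Take Poisson nuclei of unit intensity, and open each Voronoi cell with probability $p=(1+t)/2$, so that $p_c=1/2$. We consider two probabilities, both averaged over the tessellation:

- $S(L,H,t)$, that an open path joins the lines $y=0$ and $y=H$ on the cylinder $(\mathbb R/L\mathbb Z)\times\mathbb R$;
- $W(L,t)$, that some open loop on the $L\times L$ torus has nonzero horizontal winding.

**Theorem 1.** *There are constants $\ell\in\mathbb R$, $c>0$ and functions $F,F_T$ such that, for every $\varepsilon>0$,*

$$S(L,H,t)=F\Big(\frac{H+\ell}{L},\,tL^{3/4}\Big)+O(L^{-1-c}),\tag{2}$$

$$W(L,t)=F_T(tL^{3/4})+O(L^{-5/4+\varepsilon}),\qquad W(L,0)=F_T(0)+O(L^{-2+\varepsilon}).\tag{3}$$

*The errors are uniform for $tL^{3/4}$ bounded and $H/L$ in a compact subset of $(0,\infty)$. The function $F(h,x)$ is locally $C^{1,1/2}$, with $\partial_xF>0$.*

**Theorem 2.** *Fix $\tau\in(0,1)$. For spanning with $H=hL$,*

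$$p_L(\tau)=\tfrac12+L^{-3/4}\Big[A_0+\frac{A_1}{L}+O(L^{-1-c})\Big],\qquad A_0=\frac{x_\tau}{2},\quad A_1=-\frac{\ell}{2}\,\frac{\partial_hF}{\partial_xF}(h,x_\tau),$$

*where $F(h,x_\tau)=\tau$. For wrapping,*

$$p_L(\tau)=\tfrac12+\tfrac12F_T^{-1}(\tau)L^{-3/4}+O(L^{-2+\varepsilon}),$$

*and at $\tau^*=F_T(0)$ one has $p_L(\tau^*)=\frac12+O(L^{-11/4+\varepsilon})$.*

The geometry of [1] consists of two spanning cylinders with $h=1/2$, placed in parallel. We treat one of them.

## 2 Measured quantity

The quantity we follow from scale to scale is the response to a local change. Throughout, $\varepsilon>0$ is arbitrarily small and may change from line to line. The *window* at scale $R$ is the range $|t|\le MR^{-3/4}$, with $M$ arbitrary but fixed.

### 2.1 Known results used

**(A) Scaling limit.** At $t=0$, the Voronoi interfaces and the crossings of polygonal quads converge jointly to the same limit as on the triangular lattice. This holds in the plane and in a half-plane with open boundary; see [12] and [13, §§3–4]. In the limit, the interfaces are determined by the quad crossings [15, §6]. If the plane is cut along finitely many circles and lines, the crossings inside the pieces determine all the others [16, Theorem 1.19].

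**(B) Arms.** Let $1\le r\le R$, with $t$ in the window at scale $R$. Consider the event that the nuclei in $r<|z|<R$ allow given arms across this annulus, for some configuration elsewhere. Its probability is

- $O((r/R)^{1/4-\varepsilon})$ for two alternating arms;
- $O((r/R)^{5/4-\varepsilon})$ for four alternating arms;
- $O((r/R)^2)$ for three alternating arms in a half-plane.

These bounds follow from the quasi-multiplicativity, stability and half-plane estimates of [17], with the exponents of [18] carried over by (A). The correlation length is of order $|t|^{-4/3}$, by [17, Theorem 1.11] and [14].

**(C) Width of the transition.** In the window, $\partial_tS$ and $\partial_tW$ are at least a constant times $L^{3/4}$. Both probabilities tend to $0$ or $1$ when first $L\to\infty$ and then $tL^{3/4}\to-\infty$ or $+\infty$. These are the Kesten estimates of [17], with the amplitude of [14]. They are written there for rectangles and obtained by prolonging separated arms along corridors. The corridors can equally be laid around a cylinder or a torus.

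**(D) Conformal invariance on the triangular lattice.** Take a doubly connected domain whose boundary arcs are coloured alternately, with *marks* at the colour changes. The law of the pairing of the marks by interfaces converges to a continuous function of the conformal type. Convergence is uniform when the number of marks is bounded, the type stays in a compact set, and the boundary diameters are bounded above and below.

This is the standard consequence of convergence to SLE$_6$ in Carathéodory-convergent domains [19]. An interface does not see the other boundary before touching it, so by locality it converges to annulus SLE$_6$ [20, 21]. After it touches, only simply connected polygons remain, and for these see [22]. The case of four marks on each boundary is treated in [14, §3].

### 2.2 Local changes

Let $D_z^\pm f$ be the change in an indicator $f$ when an open or closed nucleus is added at $z$. Put

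$$D^0_z=pD_z^++(1-p)D_z^-,\qquad D_z^1=\tfrac12(D_z^+-D_z^-).$$

Multiplying the intensity by $a^2$ amounts to multiplying all lengths by $a$. The Russo–Mecke formula therefore gives

$$(L\partial_L+H\partial_H)S=2\int \mathbb E D_z^0f\,dz,\qquad \partial_tS=\int \mathbb E D_z^1f\,dz,\tag{4}$$

and likewise for $W$.

**Lemma 1.** *In the window, $\partial_t^kS$ and $\partial_t^kW$ are $O(L^{3k/4+\varepsilon})$, and $\partial_t^k(L\partial_LW)=O(L^{3(k+1)/4+\varepsilon})$.*

*Proof.* These derivatives are integrals of iterated differences at $k$ or $k+1$ points. Points farther than $\log L$ from the strip contribute negligibly, since they act only across a large empty disc.

A nonzero difference requires four arms across each annulus that surrounds some of the points, contains none of them and avoids the lines. For an annulus centred on a line, it requires three half-plane arms.

Order the points so that each is the farthest from its predecessors. Let $d_i$ be that distance, truncated to $[1,L]$, with $d_1=L$. At every dyadic scale $r$, apart from boundedly many, the points form $\#\{i:d_i>r\}$ separated clusters. The annuli around these clusters are disjoint, so (B) bounds the probability by $C\prod_id_i^{-5/4+\varepsilon}$. Each integration contributes $O(L^{3/4+\varepsilon})$. ∎

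### 2.3 States

*Ring $r$* is the set $r<|z|<4r$, and $\omega_r$ denotes its coloured nuclei. Except with probability $O(e^{-cr^2})$, every disc of radius $r/10$ in the ring contains a nucleus. Then $\omega_r$ determines the tessellation in $2r\le|z|\le3r$. The *strands* are the interface arcs crossing this last annulus. Following them inwards gives a planar pairing $\pi$, and the interior of the ring affects outside connections only through $\pi$.

A *state* $\mu$ assigns to each $\omega_r$ a signed measure of total mass zero on these pairings. It is set to zero on the exceptional event. Its norm is $\|\mu\|=\mathbb E|\mu(\omega_r)|$, where $|\cdot|$ is total variation.

For $R\ge4r$, the pairing at ring $R$ is a function of the pairing at ring $r$ and of the nuclei in $r<|z|<4R$. Pushing $\mu$ forward and conditioning on $\omega_R$ defines the transfer operator $T_{r,R}$. It satisfies $|T_{r,R}\mu|\le\|\mu\|$ pointwise, and it commutes with rotations. A measure of mass zero is annihilated unless four interfaces cross, so (B) gives $\|T_{r,R}\|=O((r/R)^{5/4-\varepsilon})$.

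Let $\mu_r^0,\mu_r^1$ be the changes produced by $D_0^0,D_0^1$ in the conditional law of $\pi$. Both are rotation invariant. At $t=0$, the state $\mu_r^0$ is also *even*, that is, invariant under exchange of colours. By independence,

$$\mu_R^i=T_{r,R}\mu_r^i+O(e^{-cr^2}),\qquad \mathbb E D_0^if=\langle u,\mu_R^i\rangle+O(e^{-cR^2}).\tag{5}$$

Here $u=\mathbb E[f\mid\omega_R,\pi]$ is the same for both $i$, and the disc of radius $4R$ is assumed embedded and disjoint from the lines.

To compare two states we use their *area*

$$\mathcal A(\mu,\nu)=\sup_{\|f\|,\|g\|\le1}|f(\mu)g(\nu)-f(\nu)g(\mu)|,$$

the supremum being over linear functionals. It is at least $\|\nu\|\,\mathrm{dist}(\mu,\mathbb R\nu)$. If $T$ is within $\kappa$ of a rank-one operator $P$, then

$$\mathcal A(T\mu,T\nu)\le2\kappa\|T\|\,\mathcal A(\mu,\nu).\tag{6}$$

Indeed, both areas are multiplied by the same determinant under a change of basis in the plane of $\mu,\nu$. Choose unit vectors $e,e'$ in this plane with $Pe=0$ and $\mathrm{dist}(e',\mathbb Re)=1$. Then $\mathcal A(e,e')\ge1$ and $\mathcal A(Te,Te')\le2\kappa\|T\|$.

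## 3 Analysis

### 3.1 A long annulus in the continuum

Let $D\ni0$ be simply connected with $\mathrm{dist}(0,\partial D)=1$. Let $Q\ni0$ be a compact connected set with connected complement and $\max_Q|z|=1$. Each carries at most six marks. The arcs between marks have harmonic measure bounded below, seen from $0$ and $\infty$ respectively.

Let $\xi$ be a measure of mass zero on pairings of the marks of $Q$, and $v$ a function of pairings of the marks of $D$, both of norm at most one. In $D\setminus\zeta Q$, close the inner marks according to $\xi$, and let $G(\zeta)$ be the resulting expectation of $v$, as given by (D). Write $\overline G$ for its average over the six values $\zeta e^{ik\pi/3}$.

**Lemma 2.** *Uniformly in these data, as $\zeta\to0$,*

$$\overline G=a(D,v)\,b(Q,\xi)\,|\zeta|^{5/4}+O(|\zeta|^{13/4-\varepsilon}),$$

*where $a,b$ are bounded and linear in $v,\xi$. If we also average over the two colourings of $\partial Q$, then $\overline G=O(|\zeta|^{4-\varepsilon})$.*

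*Proof.* **Step 1: equations.** Map the domain onto $q<|z|<1$, with $q=e^{-s}$. Let $\theta=(\theta_1,\dots,\theta_N)$ and $\theta'$ be the outer and inner angles, the arc $(\theta_1,\theta_2)$ being open. The function $G(s,\theta,\theta')$ vanishes for $N\le2$, so we take $N=4$ or $6$.

By the Markov property and (D), $G$ is a local martingale along annulus SLE$_6$ started at any mark. Hence, as in [21], for each $j$,

$$\partial_sG=3\partial_{\theta_j}^2G+\sum_{k\ne j}J_s(\theta_k-\theta_j)\partial_{\theta_k}G+\sum_l\tilde J_s(\theta_l'-\theta_j)\partial_{\theta_l'}G,\tag{7}$$

where

$$J_s(z)=\cot\frac z2+4\sum_{n\ge1}\frac{q^{2n}\sin nz}{1-q^{2n}},\qquad \tilde J_s(z)=4\sum_{n\ge1}\frac{q^n\sin nz}{1-q^{2n}}.$$

The symmetric equations hold for the inner marks. All hold first in the sense of distributions. Their sum is parabolic, so $G$ is smooth for distinct marks, with all derivatives bounded locally, uniformly in $s\ge1$.

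Say that a function has *spin* $k$ if rotating $\theta$ by $\chi$ multiplies it by $e^{ik\chi}$. Summing (7) over $j$ gives

$$N\partial_sG=\mathcal LG+\sum_{n\ge1}q^nV_nG,\qquad \mathcal L=\frac3m\,\mathrm{div}(m\nabla),\quad m=\prod_{j<k}\Big|\sin\frac{\theta_k-\theta_j}2\Big|^{2/3}.$$

The first-order operator $V_n$ changes the spin by amounts of the form $i-j$, with $i,j\ge0$ and $i+j=n$. We therefore call $\{(E+i+j,\,k+i-j):i,j\ge0\}$ the *family* of $(E,k)$.

The angles $\theta$ lie in the chamber $\Delta=\{\theta_1<\dots<\theta_N<\theta_1+2\pi\}$, modulo a common shift by $2\pi$. When two adjacent marks merge, they are joined to each other with probability tending to one, by RSW. So $G$ extends continuously to the walls.

For $N=4$, the wall values vanish, and we may take $v$ to indicate that the two open arcs are joined. Call this function $G_4$. For $N=6$, the value on each wall is a multiple of $G_4$ at the four remaining marks.

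Put $\sigma\theta=(\theta_2,\dots,\theta_N,\theta_1+2\pi)$. Then $G_4$ is $\sigma^2$-invariant. Exchanging all colours turns $v$ into $1-v$, and $\xi$ has mass zero. Hence $G_4$ is $\sigma$-odd after averaging over the inner colourings.

**Step 2: spectrum.** We use Sutherland's triangularisation [23]. Let $\mathcal S$ be spanned by the restrictions to $\Delta$ of smooth antisymmetric functions that acquire a fixed $N$-th root of unity when one angle increases by $2\pi$. It contains $C_c^\infty(\Delta)$. The Lebesgue adjoint $\mathcal L^*$ preserves $\mathcal S$ and is symmetric in $L^2(1/m)$.

Put $\rho_j=(N+1)/2-j$. Consider the antisymmetrised exponentials $e^{i(\rho+\lambda)\cdot\theta}$, where $\lambda$ is nonincreasing with integer differences and integer sum. On these, $\mathcal L^*$ is triangular in the dominance order. Its diagonal entries are $-3|\rho+\lambda|^2+2\rho\cdot(\rho+\lambda)$. Thus $-\mathcal L^*/N$ has an orthonormal eigenbasis $\psi_\lambda$, with

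$$NE_\lambda=|\rho|^2+4\lambda\cdot\rho+3|\lambda|^2,\qquad \text{spin }\ \textstyle\sum_j\lambda_j .$$

Each $\psi_\lambda$ is a trigonometric polynomial of degree $O(\sqrt{E_\lambda})$, so its $C^k$ norms are polynomial in $E_\lambda$. Consequently $\mathcal S$ is exactly the space of rapidly convergent eigenfunction series.

For $N=4$, the $\sigma$-even modes have $\lambda\in\mathbb Z^4$, and the $\sigma$-odd ones have $\lambda\in(\mathbb Z+\frac12)^4$. Nonconstant $\lambda$ satisfy $\lambda\cdot\rho\ge(N-1)/2$. The modes with $E<4$ are therefore:

| sector | $(E,\text{spin})$ |
|---|---|
| $N=4$, $\sigma$-even | $(5/4,\,0)$, $(7/2,\,\pm1)$ |
| $N=4$, $\sigma$-odd | $(2,\,\pm2)$, $(7/2,\,\pm1)$ |
| $N=6$ | $(35/12+k^2/12,\ k)$, $-3\le k\le3$ |

The ground state of $\mathcal L$ is $\phi_N=\prod_{j<k}|\sin((\theta_k-\theta_j)/2)|^{1/3}$.

**Step 3: expansion.** Integrate $G$ against a smooth compactly supported function of $\theta'$. Let $G_\lambda(s)$ be the coefficients of the result in the basis $\psi_\lambda/m$ of $L^2(m)$. Cut $\psi_\lambda$ off at distance $\delta$ from the walls, integrate by parts, and let $\delta\to0$. Since $\psi_\lambda$ vanishes linearly at the walls and $G$ is continuous, we obtain

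$$G_\lambda'=-E_\lambda G_\lambda+g_\lambda .$$

The forcing $g$ consists of the terms $q^nV_nG/N$ and a constant times $\int_{\partial\Delta}G\,\partial_\nu\overline\psi_\lambda$. Derivatives in $\theta'$ are moved onto the test function.

Use the norms $\|G\|_a^2=\sum E_\lambda^a|G_\lambda|^2$. Suppose $g$ is a finite sum of terms $s^jq^y$ with coefficients of definite spin, plus $O(q^x)$ in $\|\cdot\|_a$. Variation of constants then gives such an expansion for $G$, with remainder $O(q^{x-\varepsilon})$ in $\|\cdot\|_{a+1}$. Its pairs (exponent, spin) are those of $g$ and those of the modes with $E_\lambda\le x$. New powers of $s$ arise only at resonances.

For $N=4$ there is no wall term. The $\theta$-derivatives in $V_n$ form a vector field $w$ tangent to the walls, with $w\cdot\nabla\log m$ bounded. Hence they are bounded from $\|\cdot\|_0$ to $\|\cdot\|_{-1}$. Start from the boundedness of $G$. Each use of the equation improves the remainder by $q^{1-\varepsilon}$, so $G_4$ has an expansion in $L^2(m)$ to any order. The equation preserves $\sigma$-parity.

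For $N=6$, integrate $\partial_\nu\psi_\lambda$ over the position of the merged pair. The result is a smooth function of four angles that vanishes on the walls of their chamber, by antisymmetry or because the interval of integration shrinks to a point. It therefore lies in $L^2(1/m)$ for $N=4$, with norm polynomial in $E_\lambda$. So the wall term inherits the expansion of $G_4$, in some norm $\|\cdot\|_{-a}$. The adjoints of the $V_n$, and of the tails of their series, act continuously on $\mathcal S$. The same iteration now applies, with a finite loss in $a$ at each step.

Thus $G$ has an expansion in terms $s^jq^yg(\theta,\theta')$, whose pairs (exponent, spin) lie in the families of the modes. So far it holds against test functions, with remainders controlled by finitely many of their derivatives. Substitution in the parabolic equation shows that the coefficients solve elliptic equations, so they are smooth. Interpolating with the derivative bounds of Step 1 makes the expansion locally uniform, at a cost $q^{-\varepsilon}$.

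The term $(5/4,0)$ of $G_4$ is $\phi_4(\theta)b(\theta')q^{5/4}$. For $N=6$ this term is obtained by applying the resolvent at $5/4<35/12$ to the wall data. It is therefore $a_v(\theta)b(\theta')q^{5/4}$, with the same $b$. No forcing has exponent $35/12$, so the term $(35/12,0)$ has the form

$$\gamma(\theta')\,\phi_6(\theta)\,q^{35/12}.$$

**Step 4: $\gamma=0$.** The five pairings of six marks are the five partitions of the three open arcs $I_1,I_2,I_3$. Modulo constants, functions of these partitions are spanned by the indicators of $\{I_i\sim I_j\}$ and of $\{I_j\sim I_i\text{ or }I_j\sim I_k\}$. Indeed, subtracting the latter from the indicators of $\{I_i\sim I_j\}$ and $\{I_j\sim I_k\}$ gives the indicator that all three arcs are joined.

Each of these spanning functions is a four-mark crossing event, obtained by wiring one adjacent pair of marks together outside the domain. It suffices to treat such a $v$. Relabel the wired pair as $1,2$, and put $\eta=\theta_2-\theta_1$.

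Recolouring the arc between the wired marks changes the event only if three alternating half-plane arms leave that arc. Hence, locally uniformly in the other marks and uniformly in $s\ge1$,

$$G=G_4+O(\eta^2).\tag{8}$$

In contrast, $\phi_6$ vanishes like $\eta^{1/3}$. We show that these behaviours are incompatible.

Write (7) for $j=2$ with $\eta$ in place of $\theta_2$, multiply by $\eta^2$, and set $\vartheta=\eta\partial_\eta$. This gives

$$\vartheta(3\vartheta-1)G=\eta PG+\vartheta(\eta^2aG).$$

Here $a$ is smooth and $P$ is a first-order operator in the other variables, including $s$, with coefficients smooth in $\eta$.

Suppose that, as a distribution in those variables, $G$ is a polynomial in $\eta$ plus $O(\eta^{n+1/2})$. This holds for $n=0$ by (8). Integrating the equation gives the same statement with $n+1$, up to a multiple of the homogeneous solution $\eta^{1/3}$. That multiple vanishes by (8). So the statement holds for every $n$, uniformly under translations of $s$.

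Choose $\chi\in C_c^\infty(1,2)$ with $\int\chi\,\eta^j\,d\eta=0$ for $0\le j\le n$ and $\int\chi\,\eta^{1/3}d\eta=1$. Test $G$ against $\delta^{-1}\chi(\eta/\delta)$ times a fixed test function of the other angles and of $s-s_0$. The result $U(s_0)$ is $O(\delta^n)$, uniformly for large $s_0$.

By Step 3, $U(s_0)$ is also a finite sum of terms with exponents at most $35/12$, plus $O(\delta^{-C}e^{-y_1s_0})$. Here $y_1\in(35/12,3)$ is fixed, and the power $C$ does not depend on $n$. A fixed difference operator in $s_0$ removes the terms with exponent below $35/12$. If $\gamma\not\equiv0$, the test function can be chosen so that the surviving coefficient has order $\delta^{1/3}$. Then

$$\delta^{1/3}\le C_n\big(\delta^ne^{35s_0/12}+\delta^{-C}e^{-(y_1-35/12)s_0}\big).$$

Take $s_0=C'\log(1/\delta)$ with $C'$ large, then $n$ large, and let $\delta\to0$. This is a contradiction, so $\gamma=0$.

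**Step 5: geometry.** Let $f_D$ map $D$ onto the unit disc and $f_Q$ map the exterior of $Q$ onto its exterior. They fix $0$ and $\infty$ respectively, with positive derivative. Seek the uniformising map of $D\setminus\zeta Q$ in the form $z\exp(U(z)+V(z/\zeta))$, with $V(\infty)=0$ and $\mathrm{Im}\,U(0)=0$. The boundary conditions are

$$\mathrm{Re}\big(U-\log\tfrac{f_D(z)}z\big)=-\mathrm{Re}\,V(z/\zeta)\quad\text{on }\partial D,$$

$$\mathrm{Re}\big(V-\log\tfrac{f_Q(w)}w\big)=\text{const}-\mathrm{Re}\,U(\zeta w)\quad\text{on }\partial Q.$$

Give $U$ the supremum norm on $|z|<1/2$, and $V$ that on $|w|>2$. After $U(0)$ is absorbed in the constant, the right sides are operator power series in $\zeta,\bar\zeta$ without constant term. A Neumann series gives a solution real-analytic near $\zeta=0$, uniformly in $D,Q$. Schwarz reflection in the coordinates $f_D,f_Q$ gives the same for the boundary arguments.

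Hence $\log(q/|\zeta|)$, $\theta$ and $\theta'-\arg\zeta$ are real-analytic at $0$. Their values there are $\log(f_D'(0)\,\mathrm{cap}\,Q)$ and the angles of the marks of $D$ and of $Q$.

Insert their Taylor series into the expansion of $G$. Since $G$ is invariant under a common rotation of $\theta$ and $\theta'$, a term of spin $k$ carries the factor $e^{-ik\arg\zeta}$. A Taylor monomial $\zeta^i\bar\zeta^j$ keeps it within its family. Averaging over the six rotations retains only spins divisible by $6$.

By the table, the only such pairs with exponent below $13/4$ are $(5/4,0)$ and $(35/12,0)$. The first has product form and the second vanishes. After colour averaging, the $\sigma$-even families of $G_4$ disappear, and the only such pair with exponent below $4$ is $(35/12,0)$. ∎

### 3.2 One change of scale

**Proposition 3.** *For each $\varepsilon>0$ there is $C_\varepsilon$ with the following property. Let $K$ be large, $\delta>0$, $r\ge r_0(K,\delta,\varepsilon)$ and $|t|\le r^{-3/4-\delta}$. On rotation-invariant states, $T_{r,Kr}$ is within $C_\varepsilon K^{-13/4+\varepsilon}$ of a rank-one operator. At $t=0$, its norm on even rotation-invariant states is at most $C_\varepsilon K^{-4+\varepsilon}$.*

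*Proof.* Let $\Pi$ average over the six rotations, and also over colour exchange for the second claim. We estimate $T_{r,Kr}\Pi$.

**Triangular lattice.** Define states in the same way for the critical triangular lattice. Take a state with $\|\mu\|\le1$, and a test function $u$ at ring $Kr$ with $|u|\le1$. Fix a large constant $\Lambda$, and consider the independent blocks $\Lambda^ir<|z|<\Lambda^{i+1}r/2$.

In each block in turn, reveal all sites between ring $r$ and the block. Then follow every interface entering the block until it leaves. Call the block *good* if at most six interfaces cross it, and their tips are at mutual distance at least $\delta_0$ times the outer radius. Eight arms have exponent $21/4$ [18], and the tips are distinct in the scaling limit. So for $\Lambda$ large, $\delta_0$ small and $r$ large, a block is bad with probability at most $\Lambda^{-5}$.

Stop at the first good block, of index $i$. The revealed hull has monochromatic boundary arcs separated by the tips, and their harmonic measures are bounded below. The state $\mu$ induces a measure $\xi$ on pairings of the tips, with $|\xi|\le|\mu(\omega_r)|$.

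Explore inwards from ring $Kr$ in the same way, stopping after $j$ blocks. This gives a marked domain and a function $v$ with $|v|\le1$. The pair $(i,j)$ has probability $O(\Lambda^{-5(i+j)})$, also given the two rings. The ratio of the sizes of hull and domain is $O(\Lambda^{i+j}/K)$.

When this ratio is small, the two explorations are independent and the sites between them are unrevealed. The operator $\Pi$ rotates or recolours the whole inner exploration. So (D) and Lemma 2 apply, with an additional error that tends to zero as $r\to\infty$ at fixed $K$.

For $x\le4$, the errors of Lemma 2 sum to at most

$$C\sum_{i,j}\Lambda^{-5(i+j)}(\Lambda^{i+j}/K)^x=O(K^{-x}).$$

The pairs for which the ratio is not small contribute $O(K^{-5}\log K)$. The same bound holds for their contribution to the product term, computed with independent explorations. That term is thus a linear functional of $u$ times a linear functional of $\mu$. This proves both estimates on the triangular lattice.

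**Voronoi model at $t=0$.** Fix $K$, and label the strands of each ring by the arguments of their inner endpoints. Let $\mathsf M$ be the random matrix carrying pairings at ring $r$ to pairings at ring $Kr$. The kernel of $T_{r,Kr}$ is $\mathbb E[\mathsf M\mid\omega_r,\omega_{Kr}]$.

The number of strands is tight. The matrix $\mathsf M$ is an almost surely continuous function of the limiting interfaces, since these have no tangencies or double points on fixed circles. Given $\delta_1>0$, (A) therefore provides a function of finitely many quad crossings that equals $\mathsf M$ with probability at least $1-\delta_1$. The same function works in both models for large $r$. Each quad lies inside one of the rings or between them, so the three groups of crossings are asymptotically independent.

Average over the middle group, and repeat for each symmetry in $\Pi$. In both models, the kernel of $T_{r,Kr}\Pi$ is then within $O(\delta_1)$, in mean, of one function $\kappa(Z,Z')$. Here $Z,Z'$ are finite-valued variables of the two rings, and their limiting laws are the same in both models.

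Conditioning on $Z$ and $Z'$ increases neither norm nor rank. So the triangular estimates pass to $\kappa$, and from there to the Voronoi model. They do so as estimates from $L^\infty$ to $L^1$, with error $O(\delta_1)$. Take $\delta_1\ll K^{-4}$. One extra transfer by a factor $4$ maps $L^1$ into $L^\infty$, and gives the stated operator bounds.

**Nonzero $t$.** It suffices that the joint law of $\mathsf M$ and these finitely many crossings changes by $o(1)$ between parameters $0$ and $t$. Consider a cell at distance $d$ from the circles and quad boundaries involved. Its colour matters only if four arms reach distance of order $d$, and two arms continue to distance of order $r$. By (B), the expected number of such cells is at most

$$C\,r\sum_{d\le Cr}d^{-5/4+\varepsilon}(d/r)^{1/4-\varepsilon}=O(r^{3/4+2\varepsilon}).$$

Multiplied by $|t|\le r^{-3/4-\delta}$, this tends to zero when $2\varepsilon<\delta$. ∎

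### 3.3 The torus

Fix $K$ large enough to absorb the constants into $K^\varepsilon$. Iterate Proposition 3 and (6) along the radii $K^jr_0$. For $t$ in the window at scale $R$, this is allowed up to radius $R^{1-2\delta}$, and beyond that $T$ is a contraction. The errors in (5) decay faster than any power. Since $\delta$ is arbitrary,

$$\mathcal A(\mu_R^0,\mu_R^1)=O(R^{-9/2+\varepsilon}),\qquad\text{and}\qquad \|\mu_R^0\|=O(R^{-4+\varepsilon})\ \text{ at }t=0.\tag{9}$$

Let $W^*(L,t)=W(L,t)-W(L,-t)$. This is the probability of open wrapping minus that of closed wrapping. Define

$$\beta_L(t)=\frac{L\partial_LW^*}{2\,\partial_tW^*},$$

an odd function of $t$. By (4) and (5), up to negligible errors, $\beta_L$ is the ratio of the values of one bounded functional on $\mu_R^0$ and $\mu_R^1$, with $R=L/10$. By (C), its value on $\mu_R^1$ is at least $cL^{-5/4}$. So (9) gives

$$\|\mu_R^0-\beta_L\mu_R^1\|=O(R^{-13/4+\varepsilon}).$$

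Applying to this the functional of a torus of side $L'\in[L,2L]$ gives $|\beta_{L'}-\beta_L|=O(L^{-2+\varepsilon})$.

As a function of $x=tL^{3/4}$, the difference $\beta_{L'}-\beta_L$ has all derivatives $O(L^\varepsilon)$, by Lemma 1 and (C). The Landau–Kolmogorov inequality improves each of these bounds to $O(L^{-2+\varepsilon})$. Since the difference is odd,

$$\beta_{L'}(t)-\beta_L(t)=b_{L,L'}\,t+O(|t|^3L^{1/4+\varepsilon}),\qquad b_{L,L'}=O(L^{-5/4+\varepsilon}).$$

Sum over dyadic scales. We find that $\beta_L'(0)$ has a limit $b$, and that $\beta_L(t)=bt+O(L^{-2+\varepsilon})$ in the window.

Differentiating the definition of $\beta_L$ at $t=0$ gives

$$L\partial_L\log\partial_tW^*(L,0)=2\beta_L'(0).$$

By Lemma 1 and (C), $\partial_tW^*(L,0)=L^{3/4+o(1)}$. Hence $b=3/8$. Since $\|\mu_R^1\|=O(R^{-5/4+\varepsilon})$, we obtain, in the window,

$$\big\|\mu_R^0-\tfrac38\,t\,\mu_R^1\big\|=O(R^{-13/4+\varepsilon}).\tag{10}$$

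Now integrate over the torus, using (4) and (5):

$$\big(L\partial_L-\tfrac34t\partial_t\big)W=O(L^{-5/4+\varepsilon}).$$

At $t=0$, (9) improves the right side to $O(L^{-2+\varepsilon})$. The left side is the derivative in $\log L$ at fixed $tL^{3/4}$. Integrating to infinity proves (3).

### 3.4 The boundary

Centre the rings on the line $y=0$, and regard the half-plane $y\le0$ as open. Define strands, states and the transfer $T^+$ in the upper half-plane. Four crossing strands give three alternating arms, so $\|T^+_{r,R}\|\le C(r/R)^2$.

**Proposition 4.** *At $t=0$, and for $r\ge r_0(K)$, the operator $T^+_{r,Kr}$ is within $o(K^{-2})$ of a rank-one operator as $K\to\infty$.*

*Proof.* Repeat the proof of Proposition 3 without $\Pi$, now allowing at most four tips in a good block. Six strands give five half-plane arms, with exponent $5$ [18]. So a block is bad with probability at most $\Lambda^{-4}$.

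Between the two explorations, the kernel is a multiple of the probability that all four strands cross. Map this region to the half-plane, and call the probability $Z(x,y)$, with inner marks $x_1<\dots<x_4$ and outer marks $y$. Put

$$w(x)=\prod_{i<j}(x_j-x_i)^{1/3},$$

which is homogeneous of degree $2$. We claim that $Z/w$ extends continuously to $x=0$.

A separated group of $j+1$ inner marks needs $j$ half-plane arms. For $j\le3$ these have probability at most a constant times the ratio of scales to the power $j(j+1)/6$. Hence $Z\le Cw$.

The function $Z$ satisfies the chordal versions of (7) [22]. Their sum over the inner marks makes $Z(X,Y)$ a local martingale for

$$dX_k=\sqrt6\,dB_k+\sum_{j\ne k}\frac{2\,du}{X_k-X_j},\qquad dY_l=\sum_j\frac{2\,du}{Y_l-X_j},$$

killed when two of the $X_k$ collide. The function $w$ is harmonic for this process. The Doob transform by $w$ replaces the $2$ in the drift of $X$ by $4$. This is a Dyson Brownian motion, which has no collisions at positive times and depends continuously on its starting point, including $0$ [24].

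Stop it at time $\delta^2$ or on leaving $[-\delta,\delta]$, with $\delta$ small compared with the $|y_l|$. Then $(Z/w)(x,y)$ is the expectation of the stopped value of $Z/w$. Bounded convergence proves the claim.

If the hull is scaled by $\zeta\to0$, then $x/\zeta$ tends to the marks of the hull times a factor depending on the outer domain. The marks $y$ tend to those of the outer domain. So the kernel is $a\,b\,\zeta^2(1+o(1))$, where $a$ depends only on the domain and $b$ only on the hull. The errors sum to $o(K^{-2})$ by dominated convergence. The passage to the Voronoi model is unchanged. ∎

We compare two boundary states.

The first describes a displacement of the line. The lowest point of the open cluster of the upper line is a Voronoi vertex, and vertices have intensity $2$. Campbell's formula gives

$$-\partial_HS=2L\,\mathbb E^0[f^+-f^-].\tag{11}$$

Here $\mathbb E^0$ is the Palm law with a vertex at the origin, and $f^\pm$ is the spanning indicator with the lower line just above or below that vertex. The right side is continuous in the parameters, so $S$ is $C^1$.

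Under $\mathbb E^0$, the nuclei are Poisson outside a disc whose radius has a Gaussian tail. The change from $f^-$ to $f^+$ therefore defines boundary states $\nu_r$ satisfying (5). At $t=0$,

$$c\,r^{-2}\le\|\nu_r\|\le Cr^{-2}.$$

The upper bound is (B). For the lower bound, RSW shows that $S(L,H,0)$ drops by at least $1/2$ as $H$ goes from $L/C$ to $CL$. So $-\partial_HS\ge c/L$ at some such $H$, and (11) applies.

The second state, $m_r$, is the integral over $|y|\le r/4$ of the boundary states produced by $D^0_{(0,y)}$ at $t=0$. By (9), a point at height $y>1$ contributes norm $O(y^{-4+\varepsilon})$. The contribution of negative $y$ has a Gaussian tail. Thus, for fixed $K$,

$$m_{Kr}=T^+_{r,Kr}\,m_r+O(r^{-3+\varepsilon}).$$

By Proposition 4, we can fix $K$ and then $c_0\in(0,\frac12)$ so that the factor in (6) is at most $K^{-4-c_0}$. Along $r_j=K^jr_0$, the areas $\mathcal A_j=\mathcal A(m_{r_j},\nu_{r_j})$ satisfy

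$$\mathcal A_{j+1}\le K^{-4-c_0}\mathcal A_j+O(r_j^{-5+\varepsilon}).$$

Hence $\mathcal A_j=O(r_j^{-4-c_0})$, and $m_{r_j}=\ell_j\nu_{r_j}+O(r_j^{-2-c_0})$ for some bounded $\ell_j$. Applying $T^+$ gives $|\ell_{j+1}-\ell_j|=O(r_j^{-c_0})$. Write $\ell/2$ for the limit of $\ell_j$. Then

$$m_{r_j}=\tfrac\ell2\,\nu_{r_j}+O(r_j^{-2-c_0}).\tag{12}$$

The constant $\ell$ is defined in the critical half-plane, so it depends on neither $t$ nor $H/L$.

Now let $t$ be in the window. By (4) and the symmetry between the two lines,

$$\big(L\partial_L+H\partial_H-\tfrac34t\partial_t\big)S=4L\int_{-\infty}^{H/2}e(y)\,dy,\qquad e(y)=\mathbb E\big(D^0_{(0,y)}-\tfrac38tD^1_{(0,y)}\big)f.$$

Choose $r=r_j$ of order $L^{1/10}$, and split the integral. The range $y<-r/4$ is negligible.

For $y>r/4$, apply (10) at scale $\min(y,L)/10$. The change matters only if three half-plane arms go from scale $y$ to scale $L$, in a disjoint annulus. So $e(y)=O(y^{-13/4+\varepsilon}(y/L)^2)$, and this range contributes $O(L^{-2}r^{-1/4+\varepsilon})$.

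For $|y|\le r/4$, use the functional $u$ of (5) at the boundary ring $r$. After subtracting a function of $\omega_r$ alone, which states do not detect, $|u|\le C(r/L)^2$. Replace $t$ by $0$ inside the disc of radius $4r$, keeping $u$ fixed, and drop the $D^1$ term. This costs

$$O\big(|t|\,r^3(r/L)^2\big)=O(L^{-9/4}).$$

The same replacement in $\mathbb E^0[f^+-f^-]$ costs no more. By (12), this range therefore contributes

$$\tfrac\ell2\,\mathbb E^0[f^+-f^-]+O(L^{-2}r^{-c_0}+L^{-9/4}).$$

Combining the three ranges with (11) gives, for some $c\in(0,\frac12)$,

$$\big(L\partial_L+(H+\ell)\partial_H-\tfrac34t\partial_t\big)S=O(L^{-1-c}).$$

The left side is the derivative in $\log L$ at fixed $(H+\ell)/L$ and $tL^{3/4}$. Integrating to infinity proves (2).

### 3.5 The estimators

It remains to prove the regularity of $F$. By Lemma 1, a second difference of $S$ in $x$, with step $\delta$, is $O(\delta^2L^\varepsilon)$.

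A second difference in $H$, with step $\delta L\ge1$, is the mixed difference obtained by moving the two lines separately. The integrand vanishes unless, near each line, one of $O(1/\delta)$ boxes of side $\delta L$ sends three half-plane arms to distance of order $L$. By (B) and independence, this has probability $O(\delta^2)$.

Take $L=\delta^{-2}$ in (2). The second differences of $F$ in either variable are then $O(\delta^{2-\varepsilon})$. By the difference characterisation of Hölder spaces, $F$ is locally $C^{1,1/2}$.

By (C), $F(h,\cdot)$ and $F_T$ increase from $0$ to $1$, with slopes locally bounded below. This completes the proof of Theorem 1.

For spanning, the equation $S=\tau$ now reads

$$F(h,x)+\frac\ell L\,\partial_hF(h,x)=\tau+O(L^{-1-c}),\qquad x=(2p-1)L^{3/4}.$$

Solving it near $x_\tau$ gives the first formula of Theorem 2. The second follows in the same way from (3). For the last, combine $W(L,0)-\tau^*=O(L^{-2+\varepsilon})$ with $\partial_tW\ge cL^{3/4}$. ∎

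## 4 Conclusion

For Poisson–Voronoi percolation, expansion (1) holds through the term $A_1/L$, at every level $\tau$, with a polynomially smaller remainder. The term is a pure boundary effect. Choosing $H=hL-\ell$ removes it for all $\tau$ at once, and on a torus it is absent. In this model, that accounts for the contrast between spanning and wrapping reported in [1].

As a by-product, the term can be evaluated at the critical level. The formula of [7, 8], after a modular transformation, reads

$$F(h,0)=\prod_{n\ge1}\frac{1+y^{2n}}{1+y^n+y^{2n}},\qquad y=e^{-\pi/(3h)}.$$

Every factor has negative derivative in $h$. For $H=hL+d$, the critical spanning probability is therefore

$$F(h,0)+\frac{\ell+d}{L}\,\partial_hF(h,0)+O(L^{-1-c}),\qquad \partial_hF(h,0)<0.$$

So $p_L(\tau^*)-\frac12$ has exact order $L^{-7/4}$ for every offset $d$ except $d=-\ell$.

We have not determined $\ell$ or $c$, nor the terms of (1) beyond $A_1$. The proof relies on the recent preprints [12–14]. It also uses the exact equivalence between density and length in the Poisson model, and so does not cover site percolation on the square lattice.

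## References

1. P. M. C. de Oliveira, R. A. Nóbrega, D. Stauffer, Braz. J. Phys. **33**, 616 (2003).
2. M. E. J. Newman, R. M. Ziff, Phys. Rev. Lett. **85**, 4104 (2000).
3. R. M. Ziff, Phys. Rev. E **54**, 2547 (1996).
4. J.-P. Hovi, A. Aharony, Phys. Rev. E **53**, 235 (1996).
5. B. Nienhuis, J. Phys. A **15**, 199 (1982).
6. J. L. Jacobsen, J. Phys. A **48**, 454003 (2015).
7. J. Cardy, J. Stat. Phys. **125**, 1 (2006).
8. X. Sun, S. Xu, Z. Zhuang, arXiv:2410.04767.
9. C. Garban, G. Pete, O. Schramm, J. Eur. Math. Soc. **20**, 1195 (2018).
10. H. Du, Y. Gao, X. Li, Z. Zhuang, arXiv:2205.15901.
11. D. Mendelson, A. Nachmias, S. S. Watson, arXiv:1210.4201; I. Binder, L. Chayes, H. K. Lei, arXiv:1210.1917.
12. OpenAI, *Cardy's formula for critical Poisson–Voronoi percolation*, preprint (2026), github.com/openai/math.
13. OpenAI, *From critical crossings to quenched near-critical universality in Voronoi percolation*, preprint (2026), same repository.
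14. OpenAI, *A pivotal amplitude for Voronoi percolation from Cardy's formula*, preprint (2026), same repository.
15. N. Holden, X. Sun, arXiv:1905.13207.
16. O. Schramm, S. Smirnov, Ann. Probab. **39**, 1768 (2011).
17. H. Vanneuville, *Annealed scaling relations for Voronoi percolation*, arXiv:1806.08452.
18. S. Smirnov, W. Werner, Math. Res. Lett. **8**, 729 (2001).
19. S. Smirnov, C. R. Acad. Sci. Paris **333**, 239 (2001); F. Camia, C. M. Newman, Probab. Theory Relat. Fields **139**, 473 (2007); A. Kemppainen, S. Smirnov, Ann. Probab. **45**, 698 (2017).
20. D. Zhan, arXiv:math/0310350.
21. J. Dubédat, arXiv:math/0306056.
22. M. Liu, E. Peltola, H. Wu, arXiv:2108.04421, Appendix B.
23. B. Sutherland, Phys. Rev. A **5**, 1372 (1972). For the link with multiple SLE, see J. Cardy, J. Phys. A **36**, L379 (2003).
24. E. Cépa, D. Lépingle, Probab. Theory Relat. Fields **107**, 429 (1997).
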